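\documentclass[nosumlimits]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{({\mathbb C}^*)^N}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bd}{{\boldsymbol{\delta}}}
\newcommand{\tM}{{\widetilde M}}
\newcommand{\bul}{{\bullet}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Linear Approximation by Periods]
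{Periods and the Linear Approximation Theorem
for Discriminantal Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{discriminantal arrangement, local system, Orlik-Solomon
algebra, hypergeometric integral}

\begin{abstract}
A theorem of D.~Cohen identifies the Orlik-Solomon complex of a
discriminantal arrangement, matrix by matrix, with the derivative of a
complex computing the rank one local system cohomology of the
complement.  We deduce this theorem from Stokes' formula and a short
induction.  The proof computes no Fox derivative and uses no
information about the cohomology of the complement.  It also shows
that the two complexes are isomorphic for small weights, from which
the tangent cone theorem for these arrangements follows.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be the complement of an arrangement of $N$ hyperplanes in a
complex affine space, and let $A$ be the Orlik-Solomon algebra of the
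arrangement.  Two cohomology theories are attached to a system of
weights $\bl\in\C^N$.  The first is combinatorial: the weights define
an element $\omega_\bl$ of $A^1$, and multiplication by this element
is a differential $\mu(\bl)$ on $A$.  The second is the cohomology of
$M$ with coefficients in the rank one local system with monodromy
$\bt=\exp(\bl)\in\T$.  See \cite{AK,OT,Va} for background.

For the discriminantal arrangements of Schechtman and Varchenko
\cite{SV}, the space $M$ is aspherical, and its fundamental group is
an iterated semidirect product of free groups.  A resolution
constructed by Cohen and Suciu \cite{CS} then gives an explicit
complex $(\bC^\bul,\bd^\bul(\bt))$ which computes the local system
cohomology.  Cohen \cite[Theorem~3.1]{C} proved the following.  {\em
In the standard bases, the derivative of $\bd^\bul(\bt)$ at the
identity of $\T$, in the direction $\bl$, is equal to
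$\mu^\bul(\bl)$.}  His proof finds a closed formula for the entries on
each side, by rewriting in $A$ and by differentiating iterated Gassner
matrices, and compares the results.

More conceptual arguments have since been found.  Cohen and Orlik
\cite[Theorem~2.13]{CO} obtain an analogous statement for every
arrangement, up to chain equivalence, by differentiating a chain map
from the Koszul complex of a torus.  Versions for minimal cell
complexes with cohomology generated in degree one are due to Dimca and
Papadima \cite[Theorem~20]{DP1}, and to Yoshinaga \cite[Appendix]{Yo},
who maps the space cellularly to a torus and applies Stokes' formula
there.  Papadima and Suciu \cite{PS} treat all minimal cell complexes,
by identifying the first differential of a spectral sequence; see
\cite{Su} for a recent account.  There is also the familiar first
order deformation argument, in which the derivative is recognized as a
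connecting homomorphism, and hence as a cup product; compare
\cite{GL,Li}.

These arguments apply to more spaces than ours does.  What they
identify, however, is a cup product in $H^*(M;\C)$.  To recover
Cohen's theorem from one of them, three more facts are required: that
$\bd^\bul(\bt)$ vanishes at the identity, that $H^*(M;\C)\cong A$
(the theorem of Arnol'd, Brieskorn, and Orlik-Solomon
\cite{Arn,Br,OS}), and that each standard cochain represents the
corresponding monomial of $A$.  The proof given here assumes none of
these, and involves no cup product, cell structure, or spectral
sequence.  Integration gives a chain map $\Phi(\bl)$ directly from
$(A^\bul,\mu^\bul(\bl))$ to $(\bC^\bul,\bd^\bul(\exp\bl))$.  The
simplest entries of the resolution, those of the form $\gamma-1$, then
force $\Phi(0)$ to be the identity matrix, and the theorem follows.
Since $\Phi(\bl)$ is therefore invertible for small $\bl$, we also get
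the tangent cone theorem \cite[Theorem~4.1]{C}, which does not follow
from first order information alone.

Integration of hypergeometric forms as a map of complexes is
classical, as is its study for small weights; see \cite{AK,SV}, and
especially Varchenko \cite{Va}.  The device of differentiating a chain
map is taken from \cite{CO}, and the use of Stokes' formula for
linearization appears in \cite{Yo}.  Our contribution is to put the
integration map in place of the comparison with a torus, and to
determine $\Phi(0)$ by an induction which evaluates no integral.

We describe the algebra $A$ in section~\ref{sec:OS}, and the complex
$\bC^\bul$ in section~\ref{sec:res}.  These two sections consist
mostly of the definitions needed to state the theorem, which is proved
in section~\ref{sec:periods}.  The application to cohomology support
loci occupies section~\ref{sec:loci}.

\section{The Orlik-Solomon Algebra and Logarithmic Forms}
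\label{sec:OS}

Fix integers $1\le\ell<n$ and distinct complex numbers
$x_1,\dots,x_\ell$, and let $x_{\ell+1},\dots,x_n$ be coordinates on
$\C^{n-\ell}$.  For each of the $N=\binom n2-\binom\ell2$ pairs
$(i,j)$ with $\ell<j\le n$ and $1\le i<j$, put $f_{i,j}=x_j-x_i$.  The
hyperplanes $f_{i,j}=0$ form the discriminantal arrangement
$\A_{n,\ell}$.  Denote its complement by $M$.

We use the following classical facts, see \cite{FN,Bi}.  The universal
cover $\tM$ of $M$ is contractible.  The fundamental group of $M$ is
the subgroup $G=P_{n,\ell}=G_n\rtimes\dots\rtimes G_{\ell+1}$ of the
pure braid group, where $G_j$ is free on the standard generators
$\gamma_{1,j},\dots,\gamma_{j-1,j}$.  These generators are meridians:
the winding number of $f_{r,s}$ along $\gamma_{i,j}$ is $1$ if
$(r,s)=(i,j)$, and is $0$ otherwise.

\subsection{The Algebra}
The Orlik-Solomon algebra $A$ of $\A_{n,\ell}$ is the quotient of the
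exterior algebra over $\C$ on degree one generators $a_{i,j}$ by the
relations
\begin{equation}\label{eq:rels}
a_{i,k}\wedge a_{j,k}=
\begin{cases}
a_{i,j}\wedge(a_{j,k}-a_{i,k})&\text{if $j>\ell$,}\\
0&\text{if $j\le\ell$,}
\end{cases}
\end{equation}
where $i<j<k$ and $k>\ell$.  For $\bl=(\lambda_{i,j})\in\C^N$, let
$\omega_\bl=\sum\lambda_{i,j}a_{i,j}$, and define
$\mu^q(\bl):A^q\to A^{q+1}$ by $\eta\mapsto\omega_\bl\wedge\eta$.

An {\em index of length $q$} is a pair $(I,J)$ of sequences
$I=(i_1,\dots,i_q)$ and $J=(j_1,\dots,j_q)$ with
$\ell<j_1<\dots<j_q\le n$ and $1\le i_p<j_p$.  We also regard $J$ as a
set, and put $\max\emptyset=\ell$.  Write
$a_{I,J}=a_{i_1,j_1}\wedge\dots\wedge a_{i_q,j_q}$, with
$a_{\emptyset,\emptyset}=1$.  If $j>\max J$ and $i<j$, appending $i$
and $j$ gives an index $(Ii,Jj)$ of length $q+1$.  Every index of
length $q+1$ arises in this way, and
\begin{equation}\label{eq:append}
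a_{i,j}\wedge a_{I,J}=(-1)^q a_{Ii,Jj}.
\end{equation}

\begin{lem}\label{lem:span}
The monomials $a_{I,J}$ span $A$.
\end{lem}

\begin{proof}
If a second index is repeated in a nonzero monomial, then
\eqref{eq:rels} expresses it as a combination of monomials in which
the sum of the second indices is smaller.  Now use induction on this
sum.
\end{proof}

\subsection{Logarithmic Forms}
The forms $\frac{1}{2\pi\sqrt{-1}}\,d\log f_{i,j}$ satisfy
\eqref{eq:rels}.  Indeed, for $j\le\ell$ we have $df_{i,k}=df_{j,k}$.
For $j>\ell$ we have $f_{i,k}=f_{i,j}+f_{j,k}$, and the relation is
the identity
\[
\frac1{f_{i,k}f_{j,k}}=\frac1{f_{i,j}f_{j,k}}-\frac1{f_{i,j}f_{i,k}}
\]
multiplied by $df_{i,j}\wedge df_{j,k}$.  So each $\eta\in A^q$
determines a closed $q$-form on $M$.  We write $\eta$ also for the
pullback of this form to $\tM$, which is invariant under the group $G$
of deck transformations.

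Choose a branch $u_{i,j}$ of $\frac{1}{2\pi\sqrt{-1}}\log f_{i,j}$ on
$\tM$, and set $U_\bl=\exp\bigl(\sum\lambda_{i,j}u_{i,j}\bigr)$.  The
deck transformation $\gamma_{i,j}$ adds $1$ to $u_{i,j}$ and fixes the
other $u_{r,s}$.  Hence, for $\eta\in A$,
\begin{equation}\label{eq:U}
\gamma_{i,j}^*(U_\bl\,\eta)=e^{\lambda_{i,j}}\,U_\bl\,\eta
\qquad\text{and}\qquad
d(U_\bl\,\eta)=U_\bl\,\omega_\bl\wedge\eta.
\end{equation}

\section{The Resolution and its Cochains}
\label{sec:res}

\subsection{The Cohen-Suciu Resolution}
Let $P_{j,\ell}$ be the subgroup of $G$ generated by
$G_{\ell+1},\dots,G_j$.  For $\gamma\in P_{j-1,\ell}$, let
$\rho_j(\gamma)=\gamma\cdot\JJ(\gamma)$, where $\JJ(\gamma)$ is the
Fox Jacobian of the automorphism $y\mapsto\gamma^{-1}y\gamma$ of
$G_j$.  This Jacobian is a square matrix of size $j-1$ over $\Z G_j$;
we will not need its entries.  Extend $\rho_j$ linearly, and apply it
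to matrices entry by entry.  The resulting operation $\tilde\rho_j$
takes matrices over $\Z P_{j-1,\ell}$ to block matrices over
$\Z P_{j,\ell}$.  For $\ell<j_1<\dots<j_q\le n$, define recursively
\[
\Delta_{j}=\begin{pmatrix}\gamma_{1,j}-1&\cdots&\gamma_{j-1,j}-1
\end{pmatrix}^{\top},
\qquad
\Delta_{j_1,\dots,j_q}=-\tilde\rho_{j_q}(\Delta_{j_1,\dots,j_{q-1}}).
\]
By construction, $\Delta_{j_1,\dots,j_q}$ has entries in
$\Z P_{j_q,\ell}$.

Let $C^J$ be the free left $\Z G$-module with basis $\{c_{I,J}\}_I$,
ordered lexicographically, and let $C_q=\bigoplus_{|J|=q}C^J$.  In
particular $C_0=\Z G$, with its augmentation $\epsilon:C_0\to\Z$.
Matrices act on row vectors, from the right.  For $J=(j_1,\dots,j_q)$,
the boundary map $\partial$ sends $C^J$ to
$\bigoplus_{p}C^{J\setminus\{j_p\}}$.  Its $p$-th component is block
diagonal, with one block $\Delta_{j_p,\dots,j_q}$ for each value of
$(i_1,\dots,i_{p-1})$.

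\begin{thm}[Cohen-Suciu {\cite[Theorem~2.10]{CS}}]\label{thm:CS}
The modules $C_q$ and the maps $\partial$ and $\epsilon$ form a free
resolution of $\Z$ over $\Z G$.
\end{thm}

Section~\ref{sec:periods} uses only that $\partial\partial=0$ and
$\epsilon\partial=0$.

\subsection{Rank One Coefficients}
For $\bt=(t_{i,j})\in\T$, let $L_\bt$ be the $G$-module $\C$ on which
$\gamma_{i,j}$ acts by $t_{i,j}$, and let $\LL_\bt$ be the
corresponding local system on $M$.  Put $\bC^q=\Hom_G(C_q,L_\bt)$.
With the sign convention of \cite{C}, the coboundary of $b\in\bC^q$ is
given by
\begin{equation}\label{eq:delta}
\bd^q(\bt)(b)(c)=(-1)^q\,b(\partial c),\qquad c\in C_{q+1}.
\end{equation}
Let $\{b_{I,J}\}$ be the basis of $\bC^q$ dual to $\{c_{I,J}\}$.  By
means of this basis we regard $\bC^q$ as independent of $\bt$, and
$\bd^q(\bt)$ as a matrix of Laurent polynomials.  Write
$\exp(\bl)=(e^{\lambda_{i,j}})$.  The derivative of $\bd^q$ at
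$\bone=(1,\dots,1)$ is
\[
\bd^q_*(\bl)=\frac{d}{ds}\Big|_{s=0}\bd^q(\exp(s\bl)).
\]
Let $\bv_{i,j}$ denote the coordinate vectors of $\C^N$.  The
following counterpart of \eqref{eq:append} is the only computation we
make with the resolution.

\begin{lem}\label{lem:last}
If $(I,J)$ has length $q$, $j>\max J$, and $i<j$, then
\[
\bd^q_*(\bv_{i,j})(b_{I,J})=(-1)^q\,b_{Ii,Jj}.
\]
\end{lem}

\begin{proof}
We must differentiate $\bd^q(\bt)(b_{I,J})$ with respect to $t_{i,j}$.
The components of $\partial$ which contribute are the maps
$C^{J\cup\{k\}}\to C^J$, $k\notin J$.  If $k<\max J$, this map has
entries in $\Z P_{\max J,\ell}$, and their values at $\bt$ do not
involve $t_{i,j}$.  If $k>\max J$, the map has diagonal blocks
$\Delta_k$, so it sends $c_{I'r,Jk}$ to $(\gamma_{r,k}-1)c_{I',J}$.
Therefore
\[
(-1)^q\bd^q(\bt)(b_{I,J})=\sum_{k>\max J}\ \sum_{r<k}
(t_{r,k}-1)\,b_{Ir,Jk}+(\text{terms free of $t_{i,j}$}).\qedhere
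\]
\end{proof}

\section{Periods and Derivatives}
\label{sec:periods}

We can now state the linear approximation theorem.

\begin{thm}[Cohen {\cite[Theorem~3.1]{C}}]\label{thm:main}
For each $q$, the assignment $a_{I,J}\mapsto b_{I,J}$ defines an
isomorphism $A^q\cong\bC^q$.  These isomorphisms carry $\mu^q(\bl)$ to
$\bd^q_*(\bl)$ for every $\bl\in\C^N$.  In particular,
$(\bC^\bul,\bd^\bul_*(\bl))$ is a complex.
\end{thm}

We obtain the theorem by differentiating the following identity.

\begin{prop}\label{prop:periods}
There are linear maps $\Phi^q(\bl):A^q\to\bC^q$, holomorphic in
$\bl\in\C^N$, such that $\Phi^0(0)(1)=b_{\emptyset,\emptyset}$ and
\begin{equation}\label{eq:chain}
\bd^q(\exp\bl)\circ\Phi^q(\bl)=\Phi^{q+1}(\bl)\circ\mu^q(\bl).
\end{equation}
\end{prop}

\begin{proof}
Let $S_\bul$ be the complex of smooth singular chains of $\tM$, on
which $G$ acts.  Since $\tM$ is contractible, every reduced cycle in
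$S_\bul$ is a boundary.  (See \cite[Chapter~18]{Lee} for smooth chains
and Stokes' formula.)  So there is a $G$-equivariant chain map
$\sigma:C_\bul\to S_\bul$: send $c_{\emptyset,\emptyset}$ to a point,
and inductively send each basis element $c$ to any chain with boundary
$\sigma(\partial c)$.  For $\eta\in A^q$ and $c\in C_q$, define
\[
\Phi^q(\bl)(\eta)(c)=(-1)^{\binom q2}\int_{\sigma(c)}U_\bl\,\eta.
\]
By the first formula in \eqref{eq:U}, $\Phi^q(\bl)(\eta)$ is a $G$-map
from $C_q$ to $L_{\exp\bl}$, that is, an element of $\bC^q$.  Its
coordinates are holomorphic in $\bl$, since the integrand is
holomorphic in $\bl$ and simplices are compact.  As $U_0=1$, we have
$\Phi^0(0)(1)=b_{\emptyset,\emptyset}$.  For $c\in C_{q+1}$, Stokes'
formula and the second formula in \eqref{eq:U} give
\[
\int_{\sigma(\partial c)}U_\bl\,\eta
=\int_{\sigma(c)}U_\bl\,\omega_\bl\wedge\eta.
\]
In view of \eqref{eq:delta} and $q+\binom q2=\binom{q+1}2$, this is
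\eqref{eq:chain}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Write $\phi^q=\Phi^q(0)$.  We show by induction on $q$ that
\begin{equation}\label{eq:identity}
\phi^q(a_{I,J})=b_{I,J}\quad\text{for every index $(I,J)$ of length
$q$.}
\end{equation}
The case $q=0$ is part of Proposition~\ref{prop:periods}.  Assume
\eqref{eq:identity} for $q$, so that $\phi^q$ is surjective.  Setting
$\bl=0$ in \eqref{eq:chain} gives $\bd^q(\bone)\circ\phi^q=0$, and
hence $\bd^q(\bone)=0$.  Now replace $\bl$ by $s\bl$ in
\eqref{eq:chain}, divide by $s$, and let $s\to0$.  We obtain
\begin{equation}\label{eq:linear}
\bd^q_*(\bl)\circ\phi^q=\phi^{q+1}\circ\mu^q(\bl).
\end{equation}
Apply both sides to $a_{I,J}$, taking $\bl=\bv_{i,j}$ with
$j>\max J$.  The left side gives $(-1)^q\,b_{Ii,Jj}$ by
Lemma~\ref{lem:last}, and the right side gives
$(-1)^q\phi^{q+1}(a_{Ii,Jj})$ by \eqref{eq:append}.  This is
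\eqref{eq:identity} for $q+1$.

Thus \eqref{eq:identity} and \eqref{eq:linear} hold for all $q$.  The
$a_{I,J}$ span $A$ by Lemma~\ref{lem:span}, and their images $b_{I,J}$
form a basis.  So each $\phi^q$ is an isomorphism, and
\eqref{eq:linear} is the assertion of the theorem. \qed

\medskip

Since invertibility is an open condition, we have proved more.

\begin{cor}\label{cor:local}
There is an open ball $B$ about $0$ in $\C^N$ such that, for every
$\bl\in B$, the map
$\Phi^\bul(\bl):(A^\bul,\mu^\bul(\bl))\to(\bC^\bul,\bd^\bul(\exp\bl))$
is an isomorphism of complexes. \qed
\end{cor}

\begin{rem}
The introduction of \cite{C} formulates the linear approximation
statement for all fiber-type arrangements, and our proof covers these
as well.  In this case $M$ is aspherical, and
$G=G_r\rtimes\dots\rtimes G_1$ with $G_j$ free on $d_j$ generators
$\gamma_{i,j}$.  The classes of the $\gamma_{i,j}$ form a basis of
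$H_1(M;\Z)$, and $\dim A=\prod(1+d_j)$, see \cite{FR,OT}.  Take for
the $a_{i,j}$ the dual basis of logarithmic $1$-forms, and for the
$u_{i,j}$ their primitives on $\tM$.  Then \eqref{eq:U},
Lemma~\ref{lem:last}, Proposition~\ref{prop:periods}, and the
induction are unchanged.  In the last step, the equality
$\dim A=\dim\bC^\bul$ takes the place of Lemma~\ref{lem:span}.
\end{rem}

\section{Support Loci and their Tangent Cones}
\label{sec:loci}

The cohomology support loci of the complement $M$ of $\A_{n,\ell}$,
and the resonant varieties of its Orlik-Solomon algebra, are
\begin{align*}
\Sigma^k_m(M)&=\{\bt\in\T\mid\dim H^k(M;\LL_\bt)\ge m\},\\
\RR^m_k(A)&=\{\bl\in\C^N\mid\dim H^k(A^\bul,\mu^\bul(\bl))\ge m\}.
\end{align*}
Since $M$ is aspherical, Theorem~\ref{thm:CS} gives
$H^k(M;\LL_\bt)\cong H^k(\bC^\bul,\bd^\bul(\bt))$.  Both sets are thus
defined by upper bounds on ranks of matrices, and are Zariski closed.

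\begin{thm}[{\cite[Theorem~4.1]{C}}]\label{thm:cone}
For all $k$ and $m$, the tangent cone of $\Sigma^k_m(M)$ at $\bone$ is
$\RR^m_k(A)$.
\end{thm}

\begin{proof}
Abbreviate the two sets to $\Sigma$ and $\RR$.  By
Corollary~\ref{cor:local},
\begin{equation}\label{eq:germ}
\bl\in\RR\iff\exp(\bl)\in\Sigma,\qquad\text{for $\bl\in B$.}
\end{equation}
The exponential map is biholomorphic near $0$, and its derivative at
$0$ is the identity.  So the tangent cone of $\Sigma$ at $\bone$ is
that of $\RR$ at $0$.  As $\mu^\bul(s\bl)=s\mu^\bul(\bl)$, the closed
set $\RR$ is a cone, and is its own tangent cone.
\end{proof}

The next statement is deduced in \cite[Corollary~4.2]{C} from
Arapura's structure theorem.  Given \eqref{eq:germ}, one can use
instead an elementary argument of Dimca, Papadima, and Suciu
\cite{DPS}, which we include.

\begin{cor}\label{cor:linear}
Each $\RR^m_k(A)$ is a finite union of linear subspaces of $\C^N$
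defined over the rationals.
\end{cor}

\begin{proof}
Since $\RR$ is a cone, \eqref{eq:germ} and the identity theorem show
that $\bl\in\RR$ if and only if $\exp(s\bl)\in\Sigma$ for all
$s\in\C$.  Let $g=\sum_{w\in W}g_w\bt^w$, with $W\subset\Z^N$ finite,
be one of finitely many Laurent polynomials defining $\Sigma$.  The
function $g(\exp(s\bl))=\sum g_we^{s\langle w,\bl\rangle}$ vanishes
identically in $s$ exactly when $W$ can be partitioned into blocks, on
each of which $\langle w,\bl\rangle$ is constant and the $g_w$ sum to
zero.  These $\bl$ form a finite union of rational subspaces, and a
finite intersection of such unions is again one.
\end{proof}

\begin{rem}
Theorem~\ref{thm:cone} and Corollary~\ref{cor:linear} are known for
all arrangements, see \cite{CO,Li,DP2}.  So is the agreement of the
two cohomology theories for small weights, by Esnault, Schechtman, and
Viehweg \cite{ESV}.  In \cite{C}, Theorem~\ref{thm:cone} is inferred
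directly from Theorem~\ref{thm:main}.  In general, linearization shows
only that the tangent cone is contained in the resonant variety
\cite{Li}.  For instance, the complex $\C\to\C$ with differential
$(t-1)^2$ has cohomology only at $t=1$, while its derivative there is
zero.  Corollary~\ref{cor:local} supplies the reverse inclusion.
\end{rem}

\begin{thebibliography}{DPS}

\bibitem[AK]{AK} K.~Aomoto, M.~Kita, {\em Theory of Hypergeometric
Functions}, Springer Monogr. Math., Springer, 2011.

\bibitem[Arn]{Arn} V.~Arnol'd, {\em The cohomology ring of the colored
braid group}, Math. Notes \textbf{5} (1969), 138--140.

\bibitem[Bi]{Bi} J.~Birman, {\em Braids, Links, and Mapping Class
Groups}, Ann. of Math. Stud., vol.~82, Princeton Univ. Press, 1974.

\bibitem[Br]{Br} E.~Brieskorn, {\em Sur les groupes de tresses},
S\'eminaire Bourbaki 1971/72, Lecture Notes in Math., vol.~317,
Springer, 1973, pp.~21--44.

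\bibitem[C]{C} D.~Cohen, {\em On the cohomology of discriminantal
arrangements and Orlik-Solomon algebras}, in: Arrangements--Tokyo
1998, Adv. Stud. Pure Math., vol.~27, 2000; arXiv:math/9903132.

\bibitem[CO]{CO} D.~Cohen, P.~Orlik, {\em Arrangements and local
systems}, Math. Res. Lett. \textbf{7} (2000), 299--316.

\bibitem[CS]{CS} D.~Cohen, A.~Suciu, {\em Homology of iterated
semidirect products of free groups}, J. Pure Appl. Algebra
\textbf{126} (1998), 87--120.  (The result quoted is Theorem~2.11 in
arXiv:alg-geom/9503002.)

\bibitem[DP1]{DP1} A.~Dimca, S.~Papadima, {\em Hypersurface
complements, Milnor fibers and higher homotopy groups of
arrangements}, Ann. of Math. \textbf{158} (2003), 473--507.

\bibitem[DP2]{DP2} A.~Dimca, S.~Papadima, {\em Nonabelian cohomology
jump loci from an analytic viewpoint}, Commun. Contemp. Math.
\textbf{16} (2014); arXiv:1206.3773.

\bibitem[DPS]{DPS} A.~Dimca, S.~Papadima, A.~Suciu, {\em Topology and
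geometry of cohomology jump loci}, Duke Math. J. \textbf{148} (2009),
405--457.

\bibitem[ESV]{ESV} H.~Esnault, V.~Schechtman, E.~Viehweg, {\em
Cohomology of local systems on the complement of hyperplanes}, Invent.
Math. \textbf{109} (1992), 557--561.

\bibitem[FN]{FN} E.~Fadell, L.~Neuwirth, {\em Configuration spaces},
Math. Scand. \textbf{10} (1962), 111--118.

\bibitem[FR]{FR} M.~Falk, R.~Randell, {\em The lower central series of
a fiber-type arrangement}, Invent. Math. \textbf{82} (1985), 77--88.

\bibitem[GL]{GL} M.~Green, R.~Lazarsfeld, {\em Deformation theory,
generic vanishing theorems, and some conjectures of Enriques, Catanese
and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem[Lee]{Lee} J.~Lee, {\em Introduction to Smooth Manifolds}, 2nd
ed., Grad. Texts in Math., vol.~218, Springer, 2013.

\bibitem[Li]{Li} A.~Libgober, {\em First order deformations for rank
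one local systems with a non-vanishing cohomology}, Topology Appl.
\textbf{118} (2002), 159--168.

\bibitem[OS]{OS} P.~Orlik, L.~Solomon, {\em Combinatorics and topology
of complements of hyperplanes}, Invent. Math. \textbf{56} (1980),
167--189.

\bibitem[OT]{OT} P.~Orlik, H.~Terao, {\em Arrangements of
Hyperplanes}, Grundlehren Math. Wiss., vol.~300, Springer, 1992.

\bibitem[PS]{PS} S.~Papadima, A.~Suciu, {\em The spectral sequence of
an equivariant chain complex and homology with local coefficients},
Trans. Amer. Math. Soc. \textbf{362} (2010), 2685--2721.

\bibitem[SV]{SV} V.~Schechtman, A.~Varchenko, {\em Arrangements of
hyperplanes and Lie algebra homology}, Invent. Math. \textbf{106}
(1991), 139--194.

\bibitem[Su]{Su} A.~Suciu, {\em Koszul modules, holonomy Lie algebras,
and resonance of groups and CDGAs}, preprint, 2026; arXiv:2604.24986.

\bibitem[Va]{Va} A.~Varchenko, {\em Multidimensional Hypergeometric
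Functions and Representation Theory of Lie Algebras and Quantum
Groups}, Adv. Ser. Math. Phys., vol.~21, World Scientific, 1995.

\bibitem[Yo]{Yo} M.~Yoshinaga, {\em The chamber basis of the
Orlik-Solomon algebra and Aomoto complex}, Ark. Mat. \textbf{47}
(2009), 393--407; arXiv:math/0703733.

\end{thebibliography}

\end{document}
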